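\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xz}{X^{\zeta}}

\title[Ergodic control at renewal times]{Ergodic control of diffusions at renewal times: thresholds and increasing failure rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A one-dimensional diffusion can be pushed downwards at a proportional cost, but only at the epochs of an independent renewal process. The aim is to minimize the long-run average cost. For Poisson epochs, Lempa and Saarinen obtained an optimal threshold policy when the drift-adjusted running cost is unimodal. We determine all renewal processes with finite mean for which this structure persists: threshold policies achieve the infimum in every such model if and only if the interarrival law has increasing failure rate. This class contains the periodic, Erlang and uniform schedules. For all of its members, we characterize the threshold by a single equation with at most one root. For every other law, we construct a model driven by a Brownian motion with drift in which a band policy is strictly better than all threshold policies.
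\end{abstract}

\maketitle

\noindent \emph{Keywords:} Ergodic control, Linear diffusion, Renewal process, Increasing failure rate, Total positivity, Threshold policy

\vspace{10pt}

\noindent \textup{2020} \textit{Mathematics Subject Classification}: 93E20, 60J60, 60K05, 60E15

\tableofcontents

\section{Introduction}

Populations, inventories and cash reserves evolve continuously, while the opportunities to adjust them come at discrete times, which are often beyond the manager's influence. These times are called \emph{signals}. The usual model for them is a Poisson process, because its lack of memory keeps the control problem one-dimensional. Actual schedules, such as a yearly harvest or a weekly delivery, tend to be far more regular. It is therefore important to know whether the simple policies found in Poisson models remain optimal for other schedules.

When control is possible at all times, the ergodic problem for a linear diffusion is solved by reflection at a barrier, see \cite{Alvarez, JackZervos}. Convexity is not needed. If $\pi$ is the running cost, $\mu$ the drift and $\gamma$ the unit price of control, the essential hypothesis in \cite{Alvarez} is that $\pi+\gamma\mu$ first decreases and then increases.

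Control at Poisson signals was studied in \cite{Wang} for Brownian motion with quadratic cost, and in \cite{Lempa} for general diffusions with discounting. Our starting point is the work of Lempa and Saarinen \cite{LS}. Under the unimodality hypothesis above, they solve the ergodic problem by a policy that resets the state to a threshold whenever a signal finds it higher. Later work has treated two-sided control, with discounting in \cite{Saarinen} and with the ergodic criterion in \cite{FLRS}, as well as L\'evy dynamics with convex costs \cite{NobaYamazaki}. All these papers use Poisson signals. Menaldi and Robin \cite{MenaldiRobin} allow more general signals and Markov processes, and characterize the optimal cost by an HJB equation. Erlang signals appear in \cite{ATW}, where a dividend barrier is shown to be optimal for Brownian motion and Erlang(2) intervals, and in the stopping problems of \cite{Erlang}. The question of which distributions make barriers optimal is raised in \cite{Miao} for a different model, that of dividends in renewal risk theory.

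The contribution of this paper is to identify the renewal signals for which the threshold theorem of \cite{LS} is valid. Theorem \ref{thm:main} solves the problem for every interarrival law with \emph{increasing failure rate} (IFR). No density is required, so deterministic intervals are included. We also allow entrance boundaries and either sign of $\gamma$, and we impose no transversality condition on the competing controls. Theorem \ref{thm:converse} shows that the conclusion fails for every law with finite mean that is not IFR. To our knowledge, neither direction was known. We treat one-sided control only.

The differential equations of \cite{LS} are not available for general signals. We replace them by a single-crossing property of the diffusion observed at an IFR time (Proposition \ref{prop:cross}). Its proof combines the total positivity of diffusion kernels \cite{KM, Karlin} with a hazard rate comparison of the type due to Cap\'era\`a \cite{Caperaa}. The passage to integrals against the speed measure is suggested by the classical link between singular control and optimal stopping \cite{KS}. The converse starts from the idea behind Ibragimov's theorem \cite{Ibragimov} that only log-concave kernels preserve unimodality.

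Section 2 formulates the problem and establishes the single-crossing property. Section 3 constructs the threshold and verifies its optimality. The converse is proved in Section 4. Section 5 contains examples, and Section 6 closing remarks.

\section{The Control Problem}

\subsection{The underlying dynamics}

The uncontrolled process lives on $\I=(l,r)$, where $-\infty\le l<r\le\infty$, and is the weak solution of
\[
dX_t=\mu(X_t)dt+\sigma(X_t)dB_t,\qquad X_0=x.
\]
Here $B$ is a Brownian motion, and $\mu$ and $\sigma>0$ are continuous. Both boundaries are unattainable, that is, natural or entrance. The scale density, speed measure and generator are
\[
S'(x)=\exp\Big(-\int^x\frac{2\mu(z)}{\sigma^2(z)}dz\Big),\quad
m(dx)=\frac{2\,dx}{\sigma^2(x)S'(x)},\quad
\A=\frac{d}{dm}\frac{d}{dS}.
\]
We write $P_t$ for the transition semigroup, $H_a$ for the hitting time of $a$, and $\one_{\le a}$, $\one_{>a}$ for the indicators of $(l,a]$ and $(a,r)$. The letter $K$ denotes finite constants. We use the following classical facts, see \cite[Chapter II]{BS} and \cite{KM}.

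\begin{enumerate}[(F1)]
\item For $t>0$, the kernel $P_t$ has a positive, continuous and symmetric density $p_t$ with respect to $m$. In particular, $m$ is invariant. The map $z\mapsto\PP_z(X_t\le x)$ is continuous and strictly decreasing, so $P_t$ preserves monotonicity.
\item If $x<x'$ and $z<z'$, then $p_t(x,z)p_t(x',z')\ge p_t(x,z')p_t(x',z)$. Consequently, if a bounded $f$ is non-negative on $(l,z]$ and non-positive on $(z,r)$, then $P_tf/p_t(\cdot,z)$ is non-increasing.
\item If $l$ is natural, then $\PP_x(H_a\le t)\to0$ as $x\downarrow l$. If $l$ is entrance, then $\sup_{x<a}\E_x[H_a]\to0$ as $a\downarrow l$.
\end{enumerate}

\subsection{The control problem}

\begin{assumption}\label{as:signal}
The signals $T_1<T_2<\cdots$ form a renewal process with $T_0=0$, independent of the noise. The interarrival law $F$ is concentrated on $(0,\infty)$ and has finite mean $\bar\tau$.
\end{assumption}

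Let $N_t=\max\{n:T_n\le t\}$, let $\bar F=1-F$, and let $\tau$ be a variable with law $F$ independent of $X$. The law $F$ is IFR if
\begin{equation}\label{eq:ifr}
\bar F(s+d)\bar F(s')\ge\bar F(s'+d)\bar F(s)
\quad\text{for all }0\le s\le s',\ d\ge0.
\end{equation}
Point masses and laws with log-concave densities are IFR. Taking $s=0$ in \eqref{eq:ifr} shows that the residual life at any age is stochastically smaller than $\tau$.

At each $T_n$, $n\ge1$, the controller uses the observed history to choose a new state $\xi_n=\xz_{T_n}\in(l,\xz_{T_n-}]$. We set $\xi_0=x$. Given the history up to $T_n$, the next interval has law $F$, and the state evolves independently of it as the diffusion started at $\xi_n$. The cumulative control and the cumulative cost are
\[
\zeta_t=\sum_{n=1}^{N_t}(\xz_{T_n-}-\xi_n),\qquad
C_t=\int_0^t\pi(\xz_s)ds+\gamma\zeta_t,
\]
where $\gamma\in\mathbb R$. If $\gamma\ge0$, all such controls are admissible. If $\gamma<0$, we require $\E_x[\zeta_t]<\infty$ for all $t$, so that $\E_x[C_t]$ is defined. The criterion to be minimized is
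\[
J(x,\zeta)=\liminf_{T\to\infty}\frac1T\E_x[C_T].
\]
The \emph{threshold policy} $\zeta^y$, $y\in\I$, is given by $\xi_n=\xz_{T_n-}\wedge y$.

Put $c=\pi+\gamma\mu$, which is the function $\pi_\mu$ of \cite{LS}, and define
\[
Pf(x)=\E_x[f(X_\tau)],\quad
Gf(x)=\frac1{\bar\tau}\E_x\int_0^\tau f(X_t)dt,\quad
Mf(x)=\int_l^xf\,dm.
\]
Both $P$ and $G$ are mixtures of the $P_t$. They are thus $m$-symmetric Markov operators that preserve monotonicity.

\begin{assumption}\label{as:cost}
\begin{enumerate}[(i)]
\item The cost $\pi$ is continuous and non-negative, and $G|c|$ is finite.
\item For some $x^*\in\I$, the function $c$ is strictly decreasing on $(l,x^*]$ and strictly increasing on $[x^*,r)$.
\item The functions $m(l,\cdot)$ and $M|c|$ are finite on $\I$, and $S'(l+)=\infty$.
\end{enumerate}
\end{assumption}

These are the counterparts of the conditions in \cite{LS}. Since $d(1/S')=\mu\,dm$, part (iii) gives
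\begin{equation}\label{eq:Mpi}
M\pi=Mc-\gamma/S'.
\end{equation}
As $l$ is unattainable, (iii) also gives $S(l+)=-\infty$. Hence $X$ almost surely reaches every level above its starting point. The last assumption concerns the behaviour at infinity.

\begin{assumption}\label{as:infty}
\begin{enumerate}[(i)]
\item If $\gamma>0$ and $r=\infty$, then $S'(x)\to\infty$ or $M\pi(x)/m(l,x)\to\infty$ as $x\to\infty$.
\item If $\gamma<0$, then $l>-\infty$ and $\E_x[\sup_{t\le\tau}X_t]<\infty$ for all $x$.
\end{enumerate}
\end{assumption}

Assumptions \ref{as:signal}--\ref{as:infty} are in force throughout Sections 2 and 3.

\begin{remark}
In \cite{LS}, the upper boundary is natural and the verification uses a bound $\pi(x)\ge C(x^\alpha-1)$. For $\alpha\ge1$, this implies Assumption \ref{as:infty}(i). Indeed, if the second alternative fails, then $\int\pi\,dm<\infty$, and $1/S'$ has a limit in $[0,\infty]$ by \eqref{eq:Mpi}. A non-zero limit would give $\int^\infty|S|\,dm<\infty$, which is impossible at a natural boundary.

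A bound with $\alpha<1$ cannot replace the assumption. On $\mathbb R$, take $\sigma^2(x)=1+(x^+)^2$, $\mu(x)=x^-\wedge1$ and $\pi(x)=\eps\sqrt{|x|}$. Never acting costs $O(\eps)$. Under a threshold policy, the mean rate of control is the long-run mean of $\mu(\xz)$. Since $\mu$ is non-increasing, this is at least $\int\mu\,dm/m(\mathbb R)>0$, whatever the value of $\eps$.
\end{remark}

\subsection{Auxiliary results}

Let $\LL$ be the space of measurable functions $f$ such that $|f|\le K(1+|c|)$ for some $K$.

\begin{lemma}\label{lem:basic}
Let $f\in\LL$.
\begin{enumerate}[(i)]
\item The functions $P|f|$ and $MP|f|$ are finite, and
\begin{equation}\label{eq:G}
Gf(x')-Gf(x)=\frac1{\bar\tau}\int_x^{x'}M(Pf-f)\,dS.
\end{equation}
\item If $\theta\ge0$ and $Mf\le\theta$ on $\I$, then $MPf<\theta$ on $\I$, unless $\theta=0$ and $f=0$ a.e. For bounded $f$, the same holds with $G$ or $P_t$, $t>0$, in place of $P$.
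\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let first $f$ be bounded and continuous, and let $u=R_\lambda f$ be its resolvent. Since $\A u=\lambda u-f$ is bounded, $u'/S'$ has a limit at $l$. This limit is zero, because $u$ is bounded and $S(l+)=-\infty$. Hence $u'/S'=M(\lambda u-f)$. Integrating and inverting the Laplace transform gives
\[
\int_0^t\big(P_sf(x')-P_sf(x)\big)ds=\int_x^{x'}M(P_tf-f)\,dS.
\]
Integration against $F$ and a monotone class argument yield \eqref{eq:G} for bounded measurable $f$.

Write $c-c(x^*)=c_1+c_2$, where $c_1=(c-c(x^*))\one_{\le x^*}$. Then $c_1$ and $Pc_1$ belong to $L^1(m)$. Applying \eqref{eq:G} to $c_2\wedge n$ and letting $n\to\infty$ shows that $MPc_2$ is finite. The functions $Pc_1$ and $Pc_2$ are monotone and locally integrable, and therefore finite. Dominated convergence extends \eqref{eq:G} to $\LL$.

(ii) The function $\chi=P\one_{\le x}$ is continuous and strictly decreasing, with values in $(0,1)$. By symmetry and Fubini's theorem,
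\[
MPf(x)=\int f\chi\,dm=\int_0^{\chi(l+)}\Big(\int_{\{\chi>s\}}f\,dm\Big)ds.
\]
Each set $\{\chi>s\}$ is an interval with left endpoint $l$, so the inner integral is at most $\theta$. It is strictly smaller on a set of positive measure unless $Mf\equiv\theta$, in which case $\theta=0$ and $f=0$ a.e. The proofs for $G$ and $P_t$ are identical.
\end{proof}

For $x,z\in\I$, $t>0$ and $s\ge0$, define
\[
k_t(x,z)=MP_t\one_{>z}(x),\qquad k^s(x,z)=\E[k_{\tau+s}(x,z)].
\]
These numbers are positive, increase with $x$, and are at most $m(l,x)$.

\begin{lemma}\label{lem:k}
Let $x<x'$ and $z\in\I$.
\begin{enumerate}[(i)]
\item Both $k_t(x,z)$ and $k_t(x,z)/k_t(x',z)$ are non-decreasing in $t$.
\item If $F$ is IFR, then $k^s(x,z)/k^s(x',z)\ge k^0(x,z)/k^0(x',z)$ for $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $f=\one_{>z}-P_s\one_{>z}=P_s\one_{\le z}-\one_{\le z}$ is negative on $(l,z]$, positive on $(z,r)$, and has $m$-integral zero. Thus $Mf\le0$, and Lemma \ref{lem:basic}(ii) gives $k_t\le k_{t+s}$.

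Next put $\lambda=k_{t+s}(x,z)/k_t(x,z)\ge1$ and $f=P_s\one_{>z}-\lambda\one_{>z}$. By (F2), the ratio $P_tf/p_t(\cdot,z)$ is non-increasing. As $MP_tf(x)=0$, we must have $P_tf\le0$ on $[x,r)$. Hence $MP_tf(x')\le0$, that is, $k_{t+s}(x',z)\le\lambda k_t(x',z)$.

(ii) Take $\rho<k^0(x,z)/k^0(x',z)$ and set $d(t)=k_t(x,z)-\rho k_t(x',z)$. Then $\E[d(\tau)]>0$, and $d^+$ is non-decreasing by (i). By \eqref{eq:ifr}, the function $t\mapsto\bar F(t)/\bar F(t-s)$, with $0/0=0$, is the survival function of a variable $\vartheta$ with values in $(0,\infty]$. If $\vartheta$ is independent of $\tau$, then $(\tau+s)\wedge\vartheta$ has law $F$.

Suppose that $\E[d(\tau+s)]<0$, and let $u>0$. If $d(u)>0$, then $d(t\wedge u)\le d(t)$ for all $t$. If $d(u)\le0$, then $d(t\wedge u)\le0$ for all $t$. In both cases $\E[d((\tau+s)\wedge u)]\le0$, and this also holds for $u=\infty$. Conditioning on $\vartheta$ gives $\E[d(\tau)]\le0$, a contradiction. Thus $k^s(x,z)\ge\rho k^s(x',z)$ for every such $\rho$.
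\end{proof}

The next result is the single-crossing property on which the solution rests.

\begin{proposition}\label{prop:cross}
Let $F$ be IFR, $f\in\LL$, $\theta\ge0$ and $b\in\I$. Suppose that $Mf\le\theta$ on $(l,b]$, that $Mf(b)=\theta$, and that $f$ is non-decreasing on $(b,r)$. Then $(MPf-\theta)/k^0(\cdot,b)$ is non-decreasing on $\I$.
\end{proposition}

\begin{proof}
Fix $x<x'$. For $\lambda\ge1$, put
\[
\chi=P(\one_{\le x'}-\lambda\one_{\le x}),\qquad
\Phi(z)=\int_z^r\chi\,dm=k^0(x',z)-\lambda k^0(x,z).
\]
The function $\chi$ is continuous and $m$-integrable, and $1-\lambda\le\chi\le1$.

We first show that $\chi$ is non-decreasing on every open interval $U$ on which $\Phi<0$. For $z\in U$ and $s>0$, Lemma \ref{lem:k} gives
\[
\int_z^rP_s\chi\,dm=k^s(x,z)\Big(\frac{k^s(x',z)}{k^s(x,z)}-\lambda\Big)
\le\frac{k^s(x,z)}{k^0(x,z)}\Phi(z)\le\Phi(z).
\]
Let $\omega\ge0$ be a $C^1$ function with compact support in $U$, and let $\eta(z)=\int_l^z\omega\,dS$. Integrating the last inequality against $\omega\,dS$ and using symmetry, we get $\int\chi\,(P_s\eta-\eta)\,dm\le0$. The function $\A\eta=\omega'/m'$ is continuous with compact support, so $(P_s\eta-\eta)/s\to\A\eta$ boundedly as $s\downarrow0$. Therefore $\int\chi(z)\omega'(z)dz\le0$ for all such $\omega$, as required.

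It follows that
\begin{equation}\label{eq:initial}
\Phi(z)<0\quad\Longrightarrow\quad\Phi<0\ \text{ on }(l,z].
\end{equation}
Otherwise $\{\Phi<0\}$ has a component $(z_1,z_2)$ with $z_1>l$. Then $\Phi(z_1)=\Phi(z_2-)=0$, also when $z_2=r$. So $\chi$ is non-decreasing on $(z_1,z_2)$ and has integral zero there. This forces $\Phi\ge0$ on $(z_1,z_2)$, a contradiction.

Now take $\lambda=k^0(x',b)/k^0(x,b)$. Then $\Phi(b)=0$, so $\Phi\ge0$ on $[b,r)$ by \eqref{eq:initial}. For any larger $\lambda$ we have $\Phi(b)<0$, and hence $\chi$ is non-decreasing on $(l,b]$. Passing to the limit, this also holds for the chosen $\lambda$.

On $(l,b]$, the function $\chi-(1-\lambda)$ is non-negative and non-decreasing, while $\int_z^bf\,dm\ge0$ for all $z\in[l,b]$. Decomposing $\chi-(1-\lambda)$ into its level sets gives
\[
\int_l^bf\chi\,dm\ge(1-\lambda)\theta.
\]
On the remaining interval,
\[
\int_b^rf\chi\,dm=f(b+)\Phi(b)+\int_{(b,r)}\Phi\,df\ge0.
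\]
Fubini's theorem applies because $f\chi\in L^1(m)$ by Lemma \ref{lem:basic}(i). Since $\int f\chi\,dm=MPf(x')-\lambda MPf(x)$, adding the two bounds gives $MPf(x')-\theta\ge\lambda(MPf(x)-\theta)$.
\end{proof}

\section{The Solution}

\subsection{The optimality condition}

In this subsection $F$ is IFR. We begin with an informal explanation of the candidate. Suppose that a potential $W$ satisfies $W'\le\gamma$, with equality on $[y,r)$, and let $e=\pi+\A W$. By It\^o's formula, the cost of a control should be at least the time average of $e(\xz)$, with equality for $\zeta^y$. We thus want $Ge$ to be constant on $(l,y]$ and larger elsewhere. In view of \eqref{eq:G}, this asks for $e=Pe$ on $(l,y]$, while $e=c$ on $(y,r)$. Since $(W'-\gamma)/S'=M(e-c)$, we also need $Me\le Mc$, with equality at $y$.

Accordingly, for the uncontrolled process, define
\[
\nu_y=\inf\{n\ge0:X_{T_n}>y\},\qquad Z_y=X_{T_{\nu_y}},\qquad Q_yf(x)=\E_x[f(Z_y)].
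\]
Then $Q_yf=f$ on $(y,r)$ and $Q_yf=PQ_yf$ on $(l,y]$. The optimality condition is $D(y)=0$, where
\begin{equation}\label{eq:D}
D(y)=\int_l^y\big(\E_x[c(Z_y)]-c(x)\big)\,m(dx).
\end{equation}
In words, if the diffusion starts from the normalized speed measure below $y$, then $c$ should have the same mean at time zero as at the first signal above $y$. We write $\bar c(y)=Mc(y)/m(l,y)$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}[(i)]
\item The index $\nu_y$ is a.s.\ finite. For each $a\in\I$ there is a constant $K_a$ such that
\begin{equation}\label{eq:Qbound}
Q_y(|c|\one_{>a})(x)\le K_a\,Q_y\one_{>a}(x),\qquad x\le y\le a.
\end{equation}
In particular, $Q_yf$ is bounded on $(l,y]$ for $f\in\LL$.
\item The function $D$ is continuous.
\item If $c(y)\ge\bar c(y)$, then $D(y)>0$. If $c(l+)=\infty$, then $D<0$ near $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $b'>b>a\vee x^*$ and put $c_b=(c-c(b))\one_{>b}$. This function is non-decreasing, so
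\[
P_tc_b(b)\le w(t):=MP_tc_b(b')/m(b,b').
\]
As $c_b$ is a positive mixture of indicators $\one_{>z}$, Lemma \ref{lem:k}(i) shows that $w$ is non-decreasing. Also, $\E[w(\tau)]<\infty$ by Lemma \ref{lem:basic}(i). Residual lives are stochastically smaller than $\tau$, so the strong Markov property at $H_b$ gives, for $x\le a$,
\begin{align*}
Pc_b(x)&\le\E[w(\tau)]\,\PP_x(H_b<\tau),\\
P\one_{>a}(x)&\ge\PP_b(H_a>\tau)\,\PP_x(H_b<\tau).
\end{align*}
Hence $P(|c|\one_{>a})\le K_aP\one_{>a}$ on $(l,a]$. Evaluating this at $X_{T_n}$, summing over $n<\nu_y$ and taking expectations gives \eqref{eq:Qbound}.

From any $x\le y$ the process reaches $b$. It then stays above $y$ until the next signal with probability at least $\PP_b(H_y>\tau)>0$. Repeated trials show that $\nu_y<\infty$.

(ii) Let $y_n\to y$ within a compact interval $[a',a]$. If $x\ne y$, then a.s.\ no $X_{T_j}$ equals $y$, so $Z_{y_n}=Z_y$ for large $n$. Moreover, $|c(Z_{y_n})|\le\max_{[a',a]}|c|+|c(Z_a)|$. Dominated convergence applies to $D(y_n)=\int_l^a(Q_{y_n}c-c)\,dm$.

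(iii) If $c(y)\ge\bar c(y)$, then $y>x^*$, and so $c(Z_y)>c(y)\ge\bar c(y)$. If $y<x^*$ and $c(y)\ge K_{x^*}$, then \eqref{eq:Qbound} gives $Q_yc\le c(y)<\bar c(y)$ on $(l,y]$.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $f\in\LL$ be such that $f^+$ is non-decreasing on $(y,r)$. Put $g=Q_yf$ and suppose that $Mg(y)=0$. Then $Mg\le0$ on $(l,y]$ and $MPg\ge0$ on $[y,r)$.
\end{lemma}

\begin{proof}
On $(l,y]$ we have $MPg=Mg$. This function is continuous and vanishes at both ends, so it attains its maximum $\theta\ge0$ at some $x_0\in(l,y]$.

If $Mg\le\theta$ on all of $\I$, then $MPg(x_0)=\theta$ and Lemma \ref{lem:basic}(ii) imply that $g=0$ a.e., and the claim is trivial. Otherwise let $b=\inf\{x:Mg(x)>\theta\}\ge y$. Then $Mg(b)=\theta$, and $f$ is positive at points arbitrarily close to $b$ on its right. Thus $g=f=f^+$ is non-decreasing on $(b,r)$. Proposition \ref{prop:cross} gives $MPg\ge\theta$ on $[x_0,r)$. Evaluating at $y$ shows that $\theta=0$, and both assertions follow.
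\end{proof}

\begin{proposition}\label{prop:structure}
Let $y\in\I$, $e=Q_yc$ and $\bar e=Me(y)/m(l,y)$.
\begin{enumerate}[(i)]
\item If $c(y)<\bar e$, then $M(Pe-e)$ vanishes on $(l,y]$ and is positive on $(y,r)$. Hence $Ge$ is constant on $(l,y]$ and increasing on $[y,r)$.
\item If $D(y)=0$, then $c(y)<\bar e$. Moreover, $Me<Mc$ on $(l,y)$ and $Me=Mc$ on $[y,r)$.
\item The function $D$ has at most one zero.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i) and (ii), we subtract a constant from $c$ so that $\bar e=0$.

(i) Let $Z$ denote $Z_y$ when $X_0$ has the normalized law $m$ on $(l,y]$. Then $\E[c(Z)]=0>c(y)$. Fix $x>y$ and put $\alpha=\E[c(Z)\mid Z>x]$. We claim that
\begin{equation}\label{eq:alpha}
c\le\alpha\quad\text{on }(y,x].
\end{equation}
If $c(x)\le0$, then $c\le0$ on $(y,x]$ by unimodality, and hence $\alpha\ge0$. If $c(x)>0$, then $x>x^*$ and $\alpha\ge c(x)=\max_{[y,x]}c$. This proves \eqref{eq:alpha}.

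By \eqref{eq:alpha} and the choice of $\alpha$, Lemma \ref{lem:sign} applies to $f=(c-\alpha)\one_{>x}$. For $g=Q_yf$, it gives $MPg(x)\ge0=Mg(x)$. The function
\[
h=\alpha-e+g=Q_y\big((\alpha-c)\one_{(y,x]}\big)
\]
is non-negative, vanishes on $(x,r)$, and is not a.e.\ zero. By (F1),
\[
MPh(x)<\int Ph\,dm=\int h\,dm=Mh(x).
\]
Thus $M(Pe-e)(x)=M(Pg-g)(x)-M(Ph-h)(x)>0$. The rest follows from $Pe=e$ on $(l,y]$ and from \eqref{eq:G}.

(ii) Here $\bar c(y)=\bar e=0$, so $c(y)<0$ by Lemma \ref{lem:Q}(iii). On $(l,y]$, the function $c$ is therefore first positive and then negative, with integral zero. Hence $Mc>0$ on $(l,y)$. Also, $c^+$ is non-decreasing on $(y,r)$, so $Me\le0$ on $(l,y]$ by Lemma \ref{lem:sign}. The equality on $[y,r)$ is immediate.

(iii) Suppose that $y_1<y_2$ are zeros, and let $f=Q_{y_1}c-Q_{y_2}c$. By (ii), $Mf(y_1)>0$ and $Mf=0$ on $[y_2,r)$. So $Mf$ attains a positive global maximum $\theta$ at some $x_0<y_2$. By (i), $MPf(x_0)\ge Mf(x_0)=\theta$. This contradicts Lemma \ref{lem:basic}(ii).
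\end{proof}

\subsection{Sufficient conditions}

The next two lemmas do not use the IFR property. For any control and any $f$ that is bounded below, conditioning at the signals gives
\begin{equation}\label{eq:sample}
\E_x\int_0^{T_{N_T+1}}f(\xz_s)ds=\bar\tau\sum_{n\ge0}\E_x\big[Gf(\xi_n);\,T_n\le T\big].
\end{equation}
By Wald's identity and the elementary renewal theorem,
\begin{equation}\label{eq:renewal}
\E[T_{N_T+1}]=\bar\tau\,\E[N_T+1]=T+o(T).
\end{equation}
Our potentials $W$ will have locally Lipschitz first derivatives. It\^o's formula holds for them by the It\^o--Tanaka and occupation time formulas.

\begin{lemma}\label{lem:lower}
Let $e$ be bounded and measurable, with $Me\le Mc$ and $Ge\ge\beta$ on $\I$. Then $J(x,\zeta)\ge\beta$ for every $x$ and every admissible $\zeta$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $v=M(e-\eps-c)$, so that $v(l+)=0$ and $v\le-\eps\,m(l,\cdot)$. For small $\delta>0$, put $a=\sup\{z:v(z)\ge-\delta\}$. Then $v(a)=-\delta$, and $a\downarrow l$ as $\delta\downarrow0$. Below, $a$ ranges only over points obtained in this way. Define $W$ by
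\[
W'=\gamma+S'(v+\delta)\one_{>a}.
\]
Then $W'\le\gamma$. Almost everywhere, $\pi+\A W$ equals $c$ on $(l,a)$ and $e-\eps$ on $(a,r)$.

The function $W$ is bounded above. Near $l$, it has slope $\gamma$, and $l$ is finite if $\gamma<0$. Near $r$, the bound $W'\le\gamma$ suffices unless $\gamma>0$ and $r=\infty$. In that case, \eqref{eq:Mpi} gives
\[
W'/S'=\gamma/S'+v+\delta=M(e-\eps-\pi)+\delta\quad\text{on }(a,\infty).
\]
For small $\delta$, this is eventually negative under either alternative in Assumption \ref{as:infty}(i).

At each intervention, $\Delta W(\xz)+\gamma\Delta\zeta\ge0$. It\^o's formula, localization and monotone convergence therefore yield
\begin{equation}\label{eq:lower}
\E_x[C_T]\ge W(x)-\sup W+\E_x\int_0^Tf_a(\xz_s)ds,
\end{equation}
where $f_a=\kappa\one_{\le a}+(e-\eps)\one_{>a}$ and $\kappa$ is any constant with $\kappa\le c$ on $(l,a]$. We may average \eqref{eq:lower} over finitely many values of $a$. By \eqref{eq:sample} and \eqref{eq:renewal},
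\begin{equation}\label{eq:average}
J(x,\zeta)\ge\inf_{z\in\I}\frac1n\sum_{i=1}^nGf_{a_i}(z).
\end{equation}
Put $q_a=G\one_{\le a}$. This function is non-increasing, and $q_a\to0$ pointwise as $a\downarrow l$.

Suppose first that $l$ is entrance. For $a'>a$, the strong Markov property gives
\[
\sup q_a\le q_a(a')+\bar\tau^{-1}\sup_{z<a'}\E_z[H_{a'}].
\]
Thus $q_a\to0$ uniformly, by (F3). With $\kappa=c(x^*)$ we have $Gf_a\ge\beta-\eps-Kq_a$, so \eqref{eq:average} with $n=1$ gives $J\ge\beta-\eps$.

Suppose now that $l$ is natural, so that $q_a(l+)=1$ by (F3). We first check that $c_0:=c(l+)\ge\beta$. If $c_0<\infty$, then $f=(e-c_0)\one_{\le x^*}$ satisfies $Mf\le0$, and so $MGf\le0$ by Lemma \ref{lem:basic}(ii). On the other hand, $Gf\ge\beta-c_0-KG\one_{>x^*}$, and the right-hand side tends to $\beta-c_0$ at $l$. Hence $\beta\le c_0$.

For $a$ near $l$ we can thus take $\kappa=\beta-\eps$. Then $f_a=\beta-\eps+(e-\beta)\one_{>a}$. Since $G(e-\beta)\ge0$, we get
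\[
Gf_a\ge\beta-\eps-K\min(q_a,1-q_a),\qquad K=\sup|e-\beta|.
\]
Choose successively $z_0,a_1,z_1,\dots,a_n,z_n$ such that $z_i<z_{i-1}$, $q_{a_i}(z_{i-1})\le\eps$ and $q_{a_i}(z_i)\ge1-\eps$. Then $\min(q_{a_i},1-q_{a_i})\le\eps$ outside $(z_i,z_{i-1})$, and these intervals are disjoint. Now \eqref{eq:average} gives $J\ge\beta-\eps-K\eps-K/n$. Let $n\to\infty$, and in both cases let $\eps\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $e$ be measurable, bounded on $(l,y]$ and equal to $c$ on $(y,r)$. Suppose that $Me(y)=Mc(y)$ and that $Ge\le\beta$ on $(l,y]$. Then $\zeta^y$ is admissible, and under it $\limsup_{T\to\infty}\E_x[C_T]/T\le\beta$ for every $x$.
\end{lemma}

\begin{proof}
Let $\zeta=\zeta^y$. The function $e$ is bounded below, and $\xi_n\le y$ for $n\ge1$. So \eqref{eq:sample} and \eqref{eq:renewal} give
\begin{equation}\label{eq:eaverage}
\E_x\int_0^Te(\xz_s)ds\le\beta T+o(T),
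\end{equation}
and the left-hand side is finite for every $T$.

Fix $\eps>0$ and $K_0>\sup_{(l,y]}|e|$. Let $\tilde e$ equal $-K_0$ on $(l,a]$, $e+\eps$ on $(a,y]$, and $c$ on $(y,r)$. By continuity, we can choose $a\in(l,y)$ so that $M\tilde e(y)=Mc(y)$. Define $W$ by $W'=S'M(\tilde e-\pi)$. Then $W'<0$ on $(l,a]$, and $W'=\gamma$ on $[y,r)$ by \eqref{eq:Mpi}. Hence $W(z)\ge-K+\gamma(z-y)^+$. All interventions take place within $[y,r)$, so
\[
L_t=W(\xz_t)-W(x)+C_t-\int_0^t\tilde e(\xz_s)ds
\]
is a local martingale. If $\gamma\ge0$, it is bounded below on $[0,T]$ by an integrable variable. Then $\E_x[L_T]\le0$, and
\begin{equation}\label{eq:upper}
\E_x[C_T]\le W(x)+K-\gamma\,\E_x[(\xz_T-y)^+]+\E_x\int_0^T(e(\xz_s)+\eps)ds.
\end{equation}
The claim follows from \eqref{eq:eaverage}.

If $\gamma<0$, let $Y_n$ be the supremum of $(\xz-y)^+$ over $[T_n,T_{n+1})$. For $n\ge1$, given the past, $Y_n$ is stochastically smaller than $Y=\sup_{t\le\tau}(X_t-y)$ under $\PP_y$. Both $Y_0$ and $Y$ are integrable by Assumption \ref{as:infty}(ii). For $t\le T$, we have $(\xz_t-y)^++\zeta_t\le\sum_{n\le N_T}Y_n$, and this sum is integrable. Thus $\zeta^y$ is admissible and \eqref{eq:upper} holds again. Finally, for every $u>0$,
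\[
\E_x[(\xz_T-y)^+]\le\E_x[Y_0]+u+\E[N_T]\,\E[(Y-u)^+].
\]
The left-hand side is therefore $o(T)$, which completes the proof.
\end{proof}

\begin{theorem}[Verification]\label{thm:main}
Let Assumptions \ref{as:signal}--\ref{as:infty} hold and let $F$ be IFR. Then
\[
\beta:=\inf_\zeta J(x,\zeta)=\inf_{y\in\I}J(x,\zeta^y),
\]
and $\beta$ does not depend on $x$. Exactly one of the following cases occurs.
\begin{enumerate}[(a)]
\item The function $D$ in \eqref{eq:D} has a unique zero $y^*$. The policy $\zeta^{y^*}$ is optimal for every initial state, and
\[
\beta=\frac1{\bar\tau}\E_{y^*}\int_0^\tau(Q_{y^*}c)(X_t)dt.
\]
\item $D>0$ on $\I$, and $\beta=Gc(l+)=\lim_{y\downarrow l}J(x,\zeta^y)$.
\item $D<0$ on $\I$, and $\beta=\bar c(r-)=\lim_{y\uparrow r}J(x,\zeta^y)$.
\end{enumerate}
Case (b) requires that $c(l+)<\infty$ and that $Gc$ be non-decreasing. Case (c) requires that $c<\bar c$ on $\I$. In particular, (a) holds if $c(l+)=c(r-)=\infty$.
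\end{theorem}

\begin{proof}
The cases are exhaustive by Lemma \ref{lem:Q}(ii) and Proposition \ref{prop:structure}(iii). In each of them, let $\beta$ stand for the asserted value.

In case (a), put $e=Q_{y^*}c$. By Proposition \ref{prop:structure}, we have $Me\le Mc$ and $Ge\ge\beta$ on $\I$, with $Ge=\beta$ on $(l,y^*]$. Lemma \ref{lem:upper} gives $J(x,\zeta^{y^*})\le\beta$.

In case (b), Lemma \ref{lem:Q}(iii) shows that $c(l+)<\infty$. For $y<x^*$, we have $c(y)<\bar c(y)<MQ_yc(y)/m(l,y)$. Hence $GQ_yc$ is non-decreasing by Proposition \ref{prop:structure}(i). The functions $Q_yc-c$ vanish on $(y,r)$, and they are bounded uniformly in $y<x^*$ by \eqref{eq:Qbound}. Letting $y\downarrow l$, we find that $Gc$ is non-decreasing. So $e=c$ satisfies $Me\le Mc$ and $Ge\ge\beta$. Lemma \ref{lem:upper} gives $J(x,\zeta^y)\le Gc(y)$, which tends to $\beta$ as $y\downarrow l$.

We prove the lower bound in these two cases together. If $c(r-)<\infty$, then $e$ is bounded and Lemma \ref{lem:lower} applies. Otherwise choose $b>x^*$ such that $e=c$ on $[b,r)$ and $e\le c(b)$ on $(l,b]$. Let $e_n=e\wedge n$, where $n\ge c(b)$. For $z\ge b$, the function $f=e_n-e_n(z)$ is non-positive on $(l,z]$ and non-negative on $(z,r)$. Hence
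\[
MPf(z)\ge-\int Pf^-dm=-\int f^-dm=Mf(z).
\]
By \eqref{eq:G}, $Ge_n$ is non-decreasing on $[b,r)$. Since $(e-n)^+$ is non-decreasing, it follows that
\[
\inf_\I Ge_n=\inf_{(l,b]}Ge_n\ge\beta-G\big((e-n)^+\big)(b).
\]
The right-hand side tends to $\beta$. Lemma \ref{lem:lower}, applied to $e_n$, therefore gives $J(x,\zeta)\ge\beta$ for all admissible $\zeta$.

In case (c), Lemma \ref{lem:Q}(iii) gives $c<\bar c$. Since $\bar c\,'=(c-\bar c)m'/m(l,\cdot)$, the function $\bar c$ decreases to $\beta$, and $c(r-)<\infty$. Lemma \ref{lem:lower} with $e\equiv\beta$ gives the lower bound. The function $\bar c(y)\one_{\le y}+c\one_{>y}$ is at most $\bar c(y)$, and applying Lemma \ref{lem:upper} to it gives $J(x,\zeta^y)\le\bar c(y)$.
\end{proof}

\begin{remark}
Lemma \ref{lem:upper} bounds the upper limit of the average cost, so the theorem also holds for the criterion defined with $\limsup$. By Lemma \ref{lem:Q}(iii), the threshold $y^*$ lies strictly below the root of $c=\bar c$ whenever that root exists. This root is the reflecting barrier of the unconstrained problem in \cite{Alvarez}.
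\end{remark}

\section{Beyond Increasing Failure Rate: The Converse}

We now show that no further interarrival law can be added to Theorem \ref{thm:main}.

\begin{theorem}\label{thm:converse}
Let $F$ satisfy Assumption \ref{as:signal} but not \eqref{eq:ifr}, and let $\gamma\ge0$. There are a constant $\sigma>0$ and a Lipschitz cost $\pi$ on $\mathbb R$ such that the model with $X_t=x+t+\sigma B_t$ satisfies Assumptions \ref{as:cost} and \ref{as:infty}, has $c(\pm\infty)=\infty$, and
\[
\inf_\zeta J(x,\zeta)<\inf_{y\in\mathbb R}J(x,\zeta^y)\qquad\text{for every }x.
\]
\end{theorem}

\begin{proof}
We construct a cost for which the best thresholds do not form an interval, and then improve on them.

\emph{Step 1: the costs.} Since \eqref{eq:ifr} fails, there are $0\le s_1<s_2$, $d>0$ and $\kappa_0>0$ such that
\[
\kappa_0\bar F(s_1+d)<\bar F(s_1),\qquad \kappa_0\bar F(s_2+d)>\bar F(s_2).
\]
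Let $U$ have density $\bar F/\bar\tau$ on $(0,\infty)$, and consider
\[
j(y)=\PP(y+U\le0)+\kappa_0\PP(y+U>d).
\]
For $s\ge0$, the right derivative of $s\mapsto j(-s)$ is $(\bar F(s)-\kappa_0\bar F(s+d))/\bar\tau$. It is positive just to the right of $s_1$ and negative just to the right of $s_2$. Hence there are $x_1<x_0<x_2$ with
\begin{equation}\label{eq:hump}
j(x_0)>\max\{j(x_1),j(x_2)\}.
\end{equation}
Choose a concave, Lipschitz, strictly increasing and unbounded function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\E[\omega(U)]<\infty$. Put
\[
\pi_-(x)=\frac{x^-}{\eps}\wedge1+\eps x^-,\qquad
\pi_+(x)=\frac{(x-d)^+}{\eps}\wedge1+\eps\,\omega(x^+).
\]
Fix $\eps$ so small that $y\mapsto\E[(\pi_-+\kappa_0\pi_+)(y+U)]$ still satisfies \eqref{eq:hump}. We shall take $\pi=\pi_-+\kappa\pi_+$ for some $\kappa>0$.

With $U$ independent of $B$, we have $G\pi(x)=\E[\pi(x+U+\sigma B_U)]$. The variable $\sup_t(-t-\sigma B_t)$ is exponential with mean $\sigma^2/2$. Concavity gives $\E[\omega(\sigma|B_U|)]\le\E[\omega(\sigma\sqrt U)]$, which is finite and tends to zero with $\sigma$. Thus $g=G\pi$ is finite and Lipschitz. Since $c=\pi+\gamma$, $S'(x)=e^{-2x/\sigma^2}$, $m(\mathbb R)=\infty$ and $\pi(\infty)=\infty$, Assumptions \ref{as:cost} and \ref{as:infty} hold.

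\emph{Step 2: stationary policies.} Consider a policy $\xi_n=\Gamma(\xz_{T_n-})$, where $\Gamma$ is measurable and, for some $a\le y$,
\begin{equation}\label{eq:Gamma}
z\wedge a\le\Gamma(z)\le z\wedge y\ \text{ for all }z,\qquad \Gamma(z)=y\ \text{ for }z\ge y.
\end{equation}
Then $\xi_{n+1}=\Gamma(\xi_n+\Delta_{n+1})$, where the $\Delta_n$ are independent copies of $\Delta=\tau+\sigma B_\tau$. This variable has a positive density and mean $\bar\tau$. With $V(z)=e^{-z/\sigma^2}$,
\[
\E[V(\xi_{n+1})\mid\xi_n]\le\E[e^{-\tau/(2\sigma^2)}]\,V(\xi_n)+V(a).
\]
From any compact subset of $(-\infty,y]$, the chain moves to $y$ in one step with probability bounded away from zero. By the geometric drift criterion \cite[Theorems 15.0.1 and 16.0.1]{MT}, the chain on $(-\infty,y]$ has a stationary law $\varpi$ with $\varpi(V)<\infty$. Moreover, for some $\rho<1$,
\begin{equation}\label{eq:geometric}
|\E_z[f(\xi_n)]-\varpi(f)|\le K\rho^nV(z)\quad\text{whenever }|f|\le V,
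\end{equation}
and the expected sum of $V(\xi_n)$ up to the next visit to $y$ is at most $KV(z)$.

The controlled process regenerates when $\xi_n=y$, and the initial cycle has finite expected length and cost. Suppose that a cycle contains on average $\bar n$ signals. By Wald's identity, its expected length and its expected total control both equal $\bar n\bar\tau$. Its expected running cost is $\bar n\bar\tau\varpi(g)$. The renewal reward theorem gives
\begin{equation}\label{eq:stationary}
J(x,\zeta)=\gamma+\varpi(g).
\end{equation}

\emph{Step 3: two best thresholds.} Under $\zeta^y$, the sequence $y-\xi_n$ follows Lindley's recursion. Thus $\varpi$ is the law of $y-\Lambda$, where
\[
\Lambda=\max_{n\ge0}(-\Delta_1-\dots-\Delta_n),\qquad \E[\Lambda]\le\sigma^2/2.
\]
Taking $\Lambda$ independent of $(U,B)$, we obtain $J(x,\zeta^y)=\gamma+j_\kappa(y)$, where
\[
j_\kappa=b_-+\kappa b_+,\qquad b_\pm(y)=\E[\pi_\pm(y-\Lambda+U+\sigma B_U)].
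\]
By the bounds in Step 1, $b_\pm(y)\to\E[\pi_\pm(y+U)]$ as $\sigma\downarrow0$. Fix $\sigma$ so small that $j_{\kappa_0}$ satisfies \eqref{eq:hump}.

The continuous function $b_-$ decreases strictly from $\infty$ to $0$, and $b_+$ increases strictly from $0$ to $\infty$. So $j_\kappa$ has minimizers, and they stay bounded when $\kappa$ ranges over a compact subset of $(0,\infty)$. The point $x_0$ is never a minimizer: $x_1$ is better if $\kappa\ge\kappa_0$, and $x_2$ is better if $\kappa\le\kappa_0$.

Consider the set of $\kappa$ with a minimizer below $x_0$, and the set of $\kappa$ with a minimizer above $x_0$. They are closed in $(0,\infty)$ and cover it. The first contains all large $\kappa$, since $\min j_\kappa/\kappa\to0$ as $\kappa\to\infty$. The second contains all small $\kappa$, since $\min j_\kappa\to0$ as $\kappa\to0$. By connectedness, they intersect. Fix $\kappa$ in the intersection, with minimizers $y_1<x_0<y_2$ and minimum $j^*$.

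\emph{Step 4: a better policy.} For the chain of $\zeta^{y_2}$, put
\[
h(z)=\sum_{n\ge0}\big(\E_z[g(\xi_n)]-j^*\big),\qquad z\le y_2.
\]
By \eqref{eq:geometric}, $|h|\le KV$ and
\[
h(z)=g(z)-j^*+\E\big[h((z+\Delta)\wedge y_2)\big].
\]
The density of $\Delta$ belongs to $L^1((1+V)dz)$, where translation is continuous. Hence $h$ is continuous.

Take any policy of the form \eqref{eq:Gamma} with $y\le y_2$. Let $\xi$ have its stationary law and let $\eta=\xi+\Delta$, with independent summands. Then $\eta$ has a positive density, and $\Gamma(\eta)$ has the law of $\xi$. Integrating the equation for $h$ and using \eqref{eq:stationary}, we get
\begin{equation}\label{eq:improve}
J(x,\zeta)-\gamma-j^*=\E\big[h(\Gamma(\eta))-h(\eta\wedge y_2)\big].
\end{equation}

Suppose that $h$ is non-increasing. For $\zeta^{y_1}$, the left-hand side of \eqref{eq:improve} is zero and the integrand is non-negative. This forces $h(y_1)=h(y_2)$, so $h$ is constant on $[y_1,y_2]$. But then \eqref{eq:improve} for $\zeta^{x_0}$ shows that $x_0$ is a minimizer, which is false.

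By continuity, there are therefore $z_1<z_2<z_3\le y_2$ such that $h>h(z_1)$ on $(z_2,z_3)$. Let $\Gamma(z)=z_1$ on $(z_2,z_3)$, and $\Gamma(z)=z\wedge y_2$ elsewhere. For this band policy, the right-hand side of \eqref{eq:improve} is strictly negative.
\end{proof}

\section{Illustrations}

\subsection{Poisson signals}

Let $F$ be exponential with rate $\lambda$, and let $\varphi_\lambda$ be the decreasing fundamental solution of $\A f=\lambda f$. Then $P=G=\lambda R_\lambda$. On $(l,y]$, the function $e=Q_yc$ equals $Ge$, and so it is a constant $\bar e$ by \eqref{eq:G}. The Green function representation of $R_\lambda(e-\bar e)(y)=0$ gives $\int_y^r(c-\bar e)\varphi_\lambda\,dm=0$. Case (a) of Theorem \ref{thm:main} thus reads
\[
\beta=\frac{\int_l^{y^*}c\,dm}{m(l,y^*)}
=\frac{\int_{y^*}^rc\,\varphi_\lambda\,dm}{\int_{y^*}^r\varphi_\lambda\,dm}.
\]
This is the characterization found in \cite{LS}.

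\subsection{Ornstein--Uhlenbeck process}

Consider the example $dX_t=-bX_tdt+dB_t$, $\pi(x)=|x|$ of \cite{LS}, with $b>0$ and $0\le\gamma b<1$. The function $c(x)=|x|-\gamma bx$ is strictly unimodal and tends to infinity at both ends. The speed measure is Gaussian, and $S'(\pm\infty)=\infty$. Hence, for every IFR law, $D$ has exactly one zero and the corresponding threshold policy is optimal.

\subsection{Harvesting with a weak Allee effect}

On $(0,\infty)$, let
\[
dX_t=X_t(X_t+a)(1-X_t)dt+\sigma X_tdB_t,\qquad \sigma^2/2<a<1.
\]
Take $\pi=0$ and $\gamma=-1$, so that $-J$ is the long-run yield. The drift is convex near zero, so arguments based on concave growth do not apply. However, $\mu'(x)=a+2(1-a)x-3x^2$ has exactly one positive zero, and so $c=-\mu$ is strictly unimodal.

The origin is natural, infinity is entrance, $S'(0+)=\infty$, and
\[
m'(x)=\frac2{\sigma^2}\,x^{2a/\sigma^2-2}\exp\Big(\frac{2(1-a)x-x^2}{\sigma^2}\Big).
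\]
Thus $1+|c|\in L^1(m)$. Splitting $c$ into monotone parts shows that $G|c|$ is finite. Both $\mu$ and $\A(x^2)$ are bounded above, so Doob's inequality gives $\E_x[\sup_{s\le t}X_s]\le K(1+t)$. All our assumptions hold.

Case (c) is excluded because $c(\infty)=\infty$. As $x\downarrow0$, the process $X/x$ converges to a geometric Brownian motion with drift $a$. By Fatou's lemma, $\liminf_{x\downarrow0}Gc(x)\ge0$, and also $\bar\tau Gc(x)=x-\E_x[X_\tau]<0$ for small $x$. So $Gc$ is not non-decreasing, which excludes case (b). For every IFR schedule, including one harvest per year, it is therefore optimal to harvest down to the unique zero of $D$.

\section{Conclusions}

For one-sided ergodic control of linear diffusions with a unimodal drift-adjusted cost, we have shown that increasing failure rate is exactly the property of a renewal signal that guarantees the sufficiency of threshold policies. The exponential law has a constant failure rate, so the Poisson model lies on the boundary of this class. For instance, the threshold structure can be lost under any mixture of two different exponential laws, however close their rates are.

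Our proofs use the one-sided nature of the control and the absence of discounting. We do not know whether the same characterization holds for the two-sided problem of \cite{FLRS} or for the discounted problem of \cite{Lempa}.

\begin{thebibliography}{99}

\bibitem{Alvarez} L. H. R. Alvarez E., A class of solvable stationary singular stochastic control problems, arXiv:1803.03464.

\bibitem{ATW} B. Avanzi, V. Tu and B. Wong, Optimal dividends under Erlang(2) inter-dividend decision times, \emph{Insurance Math. Econom.} 79 (2018), 225--242.

\bibitem{BS} A. N. Borodin and P. Salminen, \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Caperaa} P. Cap\'era\`a, Tail ordering and asymptotic efficiency of rank tests, \emph{Ann. Statist.} 16 (1988), 470--478.

\bibitem{Erlang} \emph{Erlangization of exercise opportunities in optimal stopping}, preprint, arXiv:2612.16690.

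\bibitem{FLRS} G. Ferrari, J. Lempa, N. Rodosthenous and H. Saarinen, Stationary ergodic mean-field games of constrained singular controls, arXiv:2610.13544.

\bibitem{Ibragimov} I. A. Ibragimov, On the composition of unimodal distributions, \emph{Theory Probab. Appl.} 1 (1956), 255--260.

\bibitem{JackZervos} A. Jack and M. Zervos, A singular control problem with an expected and a pathwise ergodic performance criterion, \emph{J. Appl. Math. Stoch. Anal.} (2006), Art. ID 82538.

\bibitem{KS} I. Karatzas and S. E. Shreve, Connections between optimal stopping and singular stochastic control I. Monotone follower problems, \emph{SIAM J. Control Optim.} 22 (1984), 856--877.

\bibitem{Karlin} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{KM} S. Karlin and J. McGregor, Coincidence probabilities, \emph{Pacific J. Math.} 9 (1959), 1141--1164.

\bibitem{Lempa} J. Lempa, Bounded variation control of It\^o diffusions with exogenously restricted intervention times, \emph{Adv. Appl. Probab.} 46 (2014), 102--120.

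\bibitem{LS} J. Lempa and H. Saarinen, Ergodic control of diffusions with random intervention times, \emph{J. Appl. Probab.} 58 (2021), 1--21; arXiv:1909.05047.

\bibitem{MenaldiRobin} J. L. Menaldi and M. Robin, On some ergodic impulse control problems with constraint, \emph{SIAM J. Control Optim.} 56 (2018), 2690--2711.

\bibitem{MT} S. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem{Miao} L. Miao, When are dividend barriers optimal? A distributional characterization in renewal risk models, arXiv:2611.00827.

\bibitem{NobaYamazaki} K. Noba and K. Yamazaki, On stochastic control under Poissonian intervention: optimality of a barrier strategy in a general L\'evy model, arXiv:2210.00501.

\bibitem{Saarinen} H. Saarinen, Two-sided Poisson control of linear diffusions, arXiv:2203.09573.

\bibitem{Wang} H. Wang, Some control problems with random intervention times, \emph{Adv. Appl. Probab.} 33 (2001), 404--422.

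\end{thebibliography}

\end{document}
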